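# Action minimizing fronts in FPU chains with arbitrary C¹ potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann proved that an FPU chain has an action minimizing front if the jump conditions, a graph condition and three technical assumptions hold. We remove the technical assumptions. For every $C^1$ potential and all but countably many speeds, the jump conditions and the graph condition are necessary and sufficient. Examples show that the exceptional speeds cannot be omitted. We also characterize, without exceptions, the speeds of action minimizing fronts, and we obtain fronts from a local graph condition. The main tool is a gluing lemma whose constants do not depend on the potential.

## 1. Introduction

### 1.1 Setting

Let $\Phi\in C^1(\mathbb R)$ and consider the chain $\ddot x_j=\Phi'(x_{j+1}-x_j)-\Phi'(x_j-x_{j-1})$. The strain profile $R$ and velocity profile $V$ of a travelling wave with speed $\sigma\neq0$ satisfy
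$$\sigma R'(x)+V(x+1)-V(x)=0,\qquad \sigma V'(x)+\Phi'(R(x))-\Phi'(R(x-1))=0 .$$
A *front* is a $C^1$ solution with limits $(r_\pm,v_\pm)$ at $\pm\infty$, where $r_-\ne r_+$. Every front satisfies the jump conditions for mass, momentum and energy ([HR, Lemma 2.1], [H, §2.1]). They are equivalent to:

**(J)** $v_+-v_-=-\sigma(r_+-r_-)$, and a parabola $f$ with $f''=\sigma^2$ is tangent to the graph of $\Phi$ at both $r_-$ and $r_+$.

Given a parabola $f$ with $f''=\sigma^2$, put
$$\Psi=\frac{f-\Phi}{\sigma^2},\qquad Z=\{\Psi=0\},\qquad F(u)=u-\Psi'(u),\qquad AW(x)=\int_{x-1/2}^{x+1/2}W .$$
We call $Z$ the *contact set*. Under (J), the substitution $R=AW(\cdot+\frac12)$, $V=v_--\sigma(W-r_-)$ identifies fronts with the solutions of
$$W=AF(AW) \tag{1}$$
that satisfy $W(\pm\infty)=r_\pm$; see [H, §2.2]. We also call such a $W$ a front. The reflection $x\mapsto-x$ exchanges $r_-$ and $r_+$.

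A *profile* is any $W\in L^2_{\rm loc}(\mathbb R)$. We always write $U=AW$, and set
$$q_W(x)=\int_{x-1/2}^{x+1/2}\big(W(y)-U(x)\big)^2dy,\qquad e_W=\tfrac12q_W+\Psi(U),\qquad L(W;I)=\int_Ie_W .$$
The *action* is $L(W)=L(W;\mathbb R)$. For $r_\pm=\pm1$ and $W\in\operatorname{sgn}+L^2$, this is the functional of [H]. A front is *action minimizing* if $\int(e_{W+\zeta}-e_W)\ge0$ for all compactly supported $\zeta\in L^2$.

The *graph condition* is

**(G)** $f\ge\Phi$ on $\mathbb R$, that is, $\Psi\ge0$.

Under (G), for $a,b\in Z$, let $\mathcal X(a,b)$ be the set of profiles with $U(-\infty)=a$ and $U(+\infty)=b$. Put
$$m(a,b)=\inf_{\mathcal X(a,b)}L<\infty .$$
By Lemma 7 below, a front from $a$ to $b$ is action minimizing exactly when (G) holds and $L(W)=m(a,b)$.

### 1.2 Previous results

Iooss [I] constructed small fronts by bifurcation. Herrmann and Rademacher [HR] constructed monotone fronts under (J) when $\Phi$ is $C^2$ and convex on $[r_-,r_+]$, the speed is strictly supersonic, and $\Psi>0$ on $(r_-,r_+)$.

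For non-convex potentials, Herrmann [H, Theorem 1] obtains an action minimizing front from (J), (G) and three further assumptions:

* **(S)** $\Psi''(r_\pm)>0$, that is, the speed is strictly supersonic;
* **(T)** $Z=\{r_-,r_+\}$;
* **(M)** $\Psi$ is decreasing near $-\infty$ and increasing near $+\infty$.

He also shows that (G) is necessary. To my knowledge, [HR] and [H] remain the most general existence theorems; compare the account in [VT, §2]. Later work treats piecewise linear forces [GVT], quasicontinuum and numerical approximations [VT], and the small-amplitude regime [NW].

The proof in [H] uses an interval $[-\Gamma,\Gamma]\ni r_\pm$ that is invariant under $F$. The arXiv version deduces its existence from (M), but it is an additional restriction. For example, take $\Phi=r^2/2-r^4/4$ and $r_\pm=\pm\sqrt{1-\sigma^2}$. Then (G), (S), (T) and (M) hold, and $F(r)=(r-r^3)/\sigma^2$. If $\sigma^2<1/3$, invariance would require both $\Gamma\ge F(1/\sqrt3)$ and $\Gamma^2\le1+\sigma^2$, which is impossible.

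### 1.3 New results

Throughout, $C_*=3100$. We have not optimized this constant.

**Theorem 1 (existence).** *Let $\Phi\in C^1(\mathbb R)$ and assume (G). Let $r_-<r_+$ lie in $Z$, let $c\in(r_-,r_+)\setminus Z$, and put $M=m(r_-,r_+)$. Then there are $a,b\in Z$ with $a<c<b$ and an action minimizing front $W$ from $a$ to $b$ such that*
$$M=m(r_-,a)+m(a,b)+m(b,r_+), \tag{2}$$
$$r_--C_*\sqrt M\le AW\le r_++C_*\sqrt M. \tag{3}$$
*The front connects $r_-$ to $r_+$ if $Z=\{r_-,r_+\}$. More generally, it does so if $M<m(r_-,z)+m(z,r_+)$ for every $z\in Z\setminus\{r_\pm\}$.*

Thus (S), (M) and the invariant interval are unnecessary at every speed. The theorem covers sonic fronts, as for $\Psi=(u^2-1)^4$. It allows any behaviour at infinity, as for $\Psi=(u^2-1)^2e^{-u^2}$. It also allows arbitrary closed contact sets.

**Theorem 2 (classification).** *Let $\Phi\in C^1(\mathbb R)$.*

*(a) There is an at most countable set $\Sigma$ such that, for $\sigma\notin\Sigma$, an action minimizing front with prescribed data $(\sigma,r_\pm,v_\pm)$, $r_-\neq r_+$, exists if and only if (J) and (G) hold.*

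*(b) For every $\sigma\ne0$, some action minimizing front has speed $\sigma$ if and only if some parabola $f\ge\Phi$ with $f''=\sigma^2$ has a disconnected contact set.*

*(c) If $\sigma\neq0$ and $\sigma^2>\limsup_{|r|\to\infty}2\Phi(r)/r^2$, the conditions in (b) are equivalent to*
$$\sigma^2<\sup_{r\ne s}\frac{\Phi'(r)-\Phi'(s)}{r-s}.$$

For instance, the quartic chain above has action minimizing fronts exactly for $0<\sigma^2<1$.

Potentials with superquadratic growth or a hard core violate (G). The next theorem applies to them, since it assumes nothing outside a compact interval.

**Theorem 3 (local graph condition).** *Assume (J) with $r_-<r_+$.*

*(a) Let $I\supset[r_-,r_+]$ be a compact interval with $\Psi>0$ on $I\setminus\{r_\pm\}$. Suppose that either $F(I)\subset I$, or*
$$I\supset\big[r_--C_*\sqrt{E_0},\ r_++C_*\sqrt{E_0}\big],\qquad E_0=\frac{(r_+-r_-)^2}{12}+\frac1{r_+-r_-}\int_{r_-}^{r_+}\Psi .$$
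*Then there is a front from $r_-$ to $r_+$ with strain in $I$.*

*(b) If $\Phi$ is strictly convex on $[r_-,r_+]$, a front from $r_-$ to $r_+$ with monotone strain exists if and only if $\Psi>0$ on $(r_-,r_+)$.*

Finally, the set $\Sigma$ cannot be omitted in Theorem 2, and $a,b$ cannot always be prescribed in Theorem 1.

**Theorem 4 (sharpness).** *For each $z\in(-6,6)\setminus\{\pm1\}$ there is a smooth $\Psi\ge0$ satisfying (M), with $Z=\{-1,1,z\}$ and $\Psi''>0$ on $Z$, for which no action minimizing front connects $-1$ to $1$. If $z>1$, this potential has an action minimizing front from $-1$ to $z$, which passes over the contact point $1$.*

So a contact point outside $[r_-,r_+]$ can destroy the minimizer. This cannot happen for the continuum action $\int\frac1{24}U'^2+\Psi(U)$.

### 1.4 Method

Degenerate wells have been treated for nonlocal energies that admit truncation and comparison arguments [AB, DDPV]. For convex $\Phi$, our problem is related to that of [AB] by Legendre duality, so the existence half of Theorem 3(b) is close to that work.

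For non-convex $\Phi$, truncation can increase the action. Moreover, finite action need not force $U$ to be bounded or to have limits. We show instead that an excursion of $U$ that is high compared with its action can be cut out. This is in the spirit of clipping for fourth-order equations [KV]. The cutting level is found by an iteration of De Giorgi type. The new ingredient is Lemma 8, which rejoins the two ends at a cost controlled by $\int\sqrt\Psi$.

The choice of translations in Section 4 follows the separation of phases in [H]. Strict triangle inequalities are familiar from heteroclinic problems for ODE systems; see for example [ZS].

## 2. Preliminaries

For any profile, $q=q_W$ is continuous, $U\in H^1_{\rm loc}$, and $U'(x)=W(x+\frac12)-W(x-\frac12)$. We call $(x-\frac12,x+\frac12)$ the *window* at $x$.

**Lemma 5.** *For $s<t$ we have $\int_s^tU'^2\le12\int_{s-1}^{t+1}q$.*

*Proof.* The number $q(x)$ is the integral of $(W(y')-W(y))^2$ over all pairs $y<y'$ in the window at $x$. By Fubini's theorem,
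$$\int_{s-1}^{t+1}q\ \ge\ D:=\iint_{s-\frac12<y<y'<t+\frac12}\big(1-(y'-y)\big)_+\big(W(y')-W(y)\big)^2\,dy\,dy' .$$
For $h\in(0,1)$ write $U'(x)=\alpha+\beta$, where $\alpha=W(x-\frac12+h)-W(x-\frac12)$ and $\beta=W(x+\frac12)-W(x-\frac12+h)$. Then
$$h(1-h)U'(x)^2\le(1-h)\alpha^2+h\beta^2 .$$
Integration over $h\in(0,1)$ and $x\in(s,t)$ gives $\frac16\int_s^tU'^2\le2D$. ∎

From now on $\Psi\ge0$, unless stated otherwise. Lemma 5 gives
$$|U(x)-U(y)|^2\le24L(W)\,|x-y| . \tag{4}$$
Let $\mathcal X_0(a,b)$ be the set of profiles equal to $a$ near $-\infty$ and to $b$ near $+\infty$. For $z\in Z$ put
$$\omega_z(d)=\tfrac12d^2+\max_{|u-z|\le d}\Psi(u).$$
This tends to $0$ as $d\to0$.

**Lemma 6.** *Let $a,b,z\in Z$.*

*(a) Suppose $q(t)+(U(t)-z)^2\le d^2$. Replacing $W$ by $z$ on $(t+\frac12,\infty)$ leaves $e_W$ unchanged on $(-\infty,t]$ and gives action at most $\omega_z(d)$ on $[t,\infty)$. The same holds with left and right exchanged.*

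*(b) We have $m(a,b)=\inf_{\mathcal X_0(a,b)}L$. Moreover, $L(W)\ge m(a,b)$ whenever $a$ is an accumulation point of $U$ at $-\infty$ and $b$ is one at $+\infty$.*

*(c) We have $m(a,b)\le m(a,z)+m(z,b)$.*

*Proof.* (a) The hypothesis says that $\int(W-z)^2\le d^2$ over the window at $t$. The new profile satisfies this bound on the window at each $x\in[t,t+1]$, so its action density there is at most $\omega_z(d)$. The density vanishes for $x>t+1$.

(b) Let $W$ have finite action and the stated accumulation points, and let $\epsilon>0$. By (4), the set $\{x>0:|U(x)-b|<\epsilon\}$ has infinite measure. Since $q$ is integrable, this set contains a point where $q<\epsilon^2$. The same holds on the left. By (a), some profile in $\mathcal X_0(a,b)$ has action at most $L(W)+\omega_a(2\epsilon)+\omega_b(2\epsilon)$. Both claims follow.

(c) Concatenate profiles from $\mathcal X_0(a,z)$ and $\mathcal X_0(z,b)$. ∎

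**Lemma 7.** *(a) If $a\ne b$ lie in $Z$, $W\in\mathcal X(a,b)$ and $L(W)=m(a,b)$, then $W$ agrees a.e. with an action minimizing front from $a$ to $b$.*

*(b) Conversely, let $W$ be an action minimizing front from $a$ to $b$, with no sign assumed for $\Psi$. Then $\Psi\ge0$, $L(W)=m(a,b)$, and $\Psi$ does not vanish identically between $a$ and $b$.*

*Proof.* (a) Minimality under compactly supported perturbations is clear. Since $q_W=A(W^2)-U^2$, the first variation in a direction $\zeta\in C_c^\infty$ is $\int\zeta\,(W-AF(U))$. Hence (1) holds and $W\in C^1$. As $F(z)=z$ on $Z$, the limits of $W$ are $a$ and $b$.

(b) Suppose $\Psi(u)<0$. For large $l$, the function $\zeta=(u-b)\chi_{[0,l]}$ satisfies $L(b+\zeta)<0$. Since $W(+\infty)=b$,
$$\int\big(e_{W+\zeta(\cdot-\xi)}-e_W\big)\to L(b+\zeta)\qquad(\xi\to\infty).$$
This contradicts minimality, so $\Psi\ge0$.

Next take $W_0\in\mathcal X_0(a,b)$ and replace $W$ by $W_0$ on $[-\xi,\xi]$. Minimality gives $L(W;[-\xi-\frac12,\xi+\frac12])\le L(W_0)+o(1)$ as $\xi\to\infty$. Thus $L(W)=m(a,b)$.

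If $\Psi$ vanished between $a$ and $b$, long linear ramps would give $m(a,b)=0$. Then $U$ would be constant by (4), contradicting $a\neq b$. ∎

## 3. Gluing and clipping

This section uses only that $\Psi$ is continuous and nonnegative.

**Lemma 8 (gluing).** *Let $w_0,w_2\in L^2(0,1)$ have the same mean $\ell$. Suppose that $\delta,\varepsilon>0$ satisfy*
$$\|w_0-\ell\|_2^2+\|w_2-\ell\|_2^2+\int_{\ell-\delta}^{\ell+\delta}\sqrt\Psi\ \le\ \varepsilon\ \le\ \frac{\delta^2}{18}.$$
*Then there is $w_1\in L^2(0,1)$ with the following property. If $W$ consists of $w_0,w_1,w_2$ placed consecutively on $(-\frac12,\frac52)$, then*
$$|U-\ell|\le\delta\ \text{ on }[0,2],\qquad L(W;[0,2])\le55\,\varepsilon .$$

The idea is that $U(x)+U(x+1)$ is essentially fixed by $w_0$ and $w_2$. We let the two summands move in opposite directions, each at a speed of at least $\sqrt\Psi$.

*Proof.* We may assume $\ell=0$. Choose a compactly supported Lipschitz function $h\ge0$ with $h\ge\sqrt\Psi$ on $[-\delta,\delta]$ and $\int_{\mathbb R}h\le2\varepsilon$. Put $g=w_2-w_0$ and $G(x)=\int_0^xg$. Then $G(1)=0$ and $\|g\|_2^2\le2\varepsilon$.

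For $\tau\in[0,1]$ consider the initial value problem
$$\alpha'(x)=\operatorname{sgn}(\tau-x)\,\Big[h(\alpha(x))+h\big(G(x)-\alpha(x)\big)+2|g(x)|\Big],\qquad\alpha(0)=0 . \tag{5}$$
The right side is globally Lipschitz in $\alpha$ and is dominated by a fixed $L^2$ function. So there is a unique solution $\alpha\in H^1(0,1)$. By Gronwall's inequality, $\alpha(1)$ depends continuously on $\tau$. We have $\alpha(1)\le0$ for $\tau=0$ and $\alpha(1)\ge0$ for $\tau=1$. Fix $\tau$ with $\alpha(1)=0$, and put $\beta=G-\alpha$.

Since $|\alpha'|\ge2|g|$, the derivative $\beta'=g-\alpha'$ has the sign opposite to $\alpha'$, and
$$\tfrac12|\alpha'|\le|\beta'|\le\tfrac32|\alpha'|.$$
In particular, $\alpha$ and $\beta$ are monotone on $[0,\tau]$ and on $[\tau,1]$. Changing variables on these two intervals gives
$$\int_0^1h(\alpha)|\alpha'|\le4\varepsilon,\qquad\int_0^1h(\beta)|\alpha'|\le2\int_0^1h(\beta)|\beta'|\le8\varepsilon .$$
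Multiply (5) by $\alpha'$ and integrate. This yields
$$\|\alpha'\|_2^2\le12\varepsilon+2\|g\|_2\|\alpha'\|_2\le16\varepsilon+\tfrac12\|\alpha'\|_2^2,$$
so $\|\alpha'\|_2^2\le32\varepsilon$. Both $\alpha$ and $\beta$ vanish at $0$ and at $1$. Hence
$$|\alpha|,|\beta|\le\tfrac34\|\alpha'\|_2\le\sqrt{18\varepsilon}\le\delta .$$

Set $w_1=w_0+\alpha'$, which has mean zero. For $x\in[0,1]$,
$$U(x)=\int_0^x(w_1-w_0)=\alpha(x),\qquad U(x+1)=\int_0^x(w_2-w_1)=\beta(x).$$
This proves the bound on $U$. By (5),
$$\int_0^2\Psi(U)\le\int_0^1\big(h(\alpha)^2+h(\beta)^2\big)\le\|\alpha'\|_2^2\le32\varepsilon .$$
Finally, for $x\in[0,1]$,
$$q(x)+q(x+1)\le\|w_0\|_2^2+\|w_2\|_2^2+\|w_1\|_2^2\le\varepsilon+(1+\sqrt{32})^2\varepsilon\le46\varepsilon.$$
Therefore $L(W;[0,2])\le23\varepsilon+32\varepsilon$. ∎

To *clip* $W$ between $s'<t'$ means to form a profile $\widetilde W$ that equals $W$ on $(-\infty,s'+\frac12)$ and $W(\cdot+t'-s'-2)$ on $(s'+\frac32,\infty)$, with some $L^2$ function in between. For $U$ and $e_W$, this replaces the part over $[s',t']$ by a new part over $[s',s'+2]$. The rest is unchanged up to translation.

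**Lemma 9 (clipping).** *Let $L(W)<\infty$, $s<t$ and $E\ge L(W;[s-1,t+1])$. Suppose that*
$$U(s)\le\ell_0,\qquad U(t)\le\ell_0,\qquad\max_{[s,t]}U>\ell_*:=\ell_0+C_*\sqrt E .$$
*Then $W$ can be clipped between two points $s'<t'$ of $[s,t]$ so that*
$$L(\widetilde W)<L(W),\qquad \ell_0\le A\widetilde W\le\ell_*\ \text{ on }[s',s'+2],\qquad U\le\ell_*\ \text{ on }[s,s']\cup[t',t].$$
*The mirror statement holds for downward excursions.*

*Proof.* Put $\nu=U'^2+q+\Psi(U)$. By Lemma 5,
$$\int_x^y\nu\le26\,L(W;[x-1,y+1])\qquad(x<y). \tag{6}$$
For $\ell\in[\ell_0,\ell_*]$ let $s_\ell$ and $t_\ell$ be the first and last points of $[s,t]$ where $U=\ell$. The intervals $[s_\ell,t_\ell]$ shrink as $\ell$ increases, and $U$ is not constant on any of them. So $T(\ell)=\int_{s_\ell}^{t_\ell}\nu$ is nonincreasing, and
$$0<T(\ell_*)\le T(\ell)\le26E .$$

*Choice of a layer.* Define
$$\delta_k=\tfrac1{10}\sqrt{T(\ell_k)},\qquad\ell_{k+1}=\ell_k+3\delta_k,$$
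and stop at the first $k$ with $T(\ell_{k+1})\ge(1-10^{-3})T(\ell_k)$. If the process has not stopped before step $k$, then $\delta_j\le(1-\frac1{2000})^j\delta_0$ for $j\le k$. Hence
$$\ell_{k+1}-\ell_0\le6000\,\delta_0\le600\sqrt{26E}\le C_*\sqrt E .$$
So all levels stay in $[\ell_0,\ell_*]$. The process must stop, because $T\ge T(\ell_*)>0$.

Let $k$ be the stopping index and $\delta=\delta_k$. Then
$$D:=T(\ell_k)-T(\ell_{k+1})\le\frac{\delta^2}{10},\qquad T(\ell_{k+1})\ge99\,\delta^2 .$$

*Cost of gluing.* We have $D=\int_Q\nu$, where $Q=[s_{\ell_k},s_{\ell_{k+1}}]\cup[t_{\ell_{k+1}},t_{\ell_k}]$. Let $\phi$ be either $\sqrt q$ or $\sqrt{\Psi(U)}$. The area formula gives
$$\int_{\ell_k}^{\ell_{k+1}}\big(\phi(s_\ell)+\phi(t_\ell)\big)\,d\ell\le\int_Q\phi\,|U'|\le\frac D2\le\frac{\delta^2}{20}.$$
The first choice of $\phi$ yields a level $\ell\in[\ell_k+\delta,\ell_k+2\delta]$ with $\sqrt{q(s_\ell)}+\sqrt{q(t_\ell)}\le\delta/20$. The second gives $\int_{\ell-\delta}^{\ell+\delta}\sqrt\Psi\le\delta^2/40$.

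Put $s'=s_\ell$ and $t'=t_\ell$. Lemma 8 applies, with $\varepsilon=\delta^2/20$, to the restrictions of $W$ to the windows at $s'$ and $t'$. We obtain a clipped profile that satisfies the stated bounds on the averages, and
$$L(\widetilde W;[s',s'+2])\le\tfrac{55}{20}\delta^2<3\delta^2 .$$

*Action removed.* By the Cauchy–Schwarz inequality,
$$\delta^2\le(\ell_{k+1}-\ell)^2\le(s_{\ell_{k+1}}-s')\,D.$$
Hence $s_{\ell_{k+1}}-s'\ge1$, and likewise $t'-t_{\ell_{k+1}}\ge1$. Now (6) gives
$$L(W;[s',t'])\ge\tfrac1{26}T(\ell_{k+1})\ge\tfrac{99}{26}\delta^2>3\delta^2 .$$
Thus $L(\widetilde W)<L(W)$. For the mirror statement, replace $W$ by $-W$ and $\Psi(u)$ by $\Psi(-u)$. ∎

## 4. Proof of Theorem 1

**Step 1: a bounded minimizing sequence.** Choose $W_n\in\mathcal X_0(r_-,r_+)$ with $E_n:=L(W_n)\to M$.

If $U_n$ exceeds $r_++C_*\sqrt{E_n}$, apply Lemma 9 with $\ell_0=r_+$ and $E=E_n$. Take $[s,t]$ so large that $U_n$ is constant on each side of it. Then apply the mirror statement with $\ell_0=r_-$, if necessary. The second clipping inserts only averages $\le r_-$, so it preserves the upper bound.

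We obtain a minimizing sequence in $\mathcal X_0(r_-,r_+)$, still called $W_n$, with
$$r_--C_*\sqrt{E_n}\le U_n\le r_++C_*\sqrt{E_n}.$$

**Step 2: translation and passage to the limit.** By (4) and $\Psi(c)>0$, there is $\mu>0$ such that $\int_{x-1/2}^{x+1/2}\Psi(U_n)\ge\mu$ whenever $U_n(x)=c$. So a maximal $1$-separated subset of $\{U_n=c\}$ has a bounded number of elements.

Pass to a subsequence along which this number is constant, and each distance between consecutive elements is bounded or tends to infinity. Then $\{U_n=c\}$ consists of a fixed number of clusters. The clusters have bounded diameter, and their mutual distances tend to infinity.

The function $U_n-c$ has constant sign between consecutive clusters. It is negative before the first cluster and positive after the last. So its sign changes from negative to positive across some cluster. Translate $W_n$ so that such a cluster contains $0$.

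Since $A(W_n^2)=q_{W_n}+U_n^2$, the sequence $W_n$ is bounded in $L^2_{\rm loc}$. Along a subsequence, $W_n\rightharpoonup W$ in $L^2_{\rm loc}$. For every $x$ we then have $U_n(x)\to U(x)$ and $q_W(x)\le\liminf q_{W_n}(x)$. By Fatou's lemma,
$$L(W;I)\le\liminf_n L(W_n;I)\quad\text{for every interval }I.$$
The limit satisfies (3). Also $U\le c$ near $-\infty$ and $U\ge c$ near $+\infty$.

Let $a$ and $b$ be accumulation points of $U$ at $-\infty$ and $+\infty$. Since $U$ is uniformly continuous and $\int\Psi(U)<\infty$, both lie in $Z$. Therefore $a<c<b$.

**Step 3: the limit is minimal.** Fix $\epsilon,\xi>0$. By Fatou's lemma, $\liminf_nq_{W_n}$ is integrable. The set $\{x>\xi:|U(x)-b|<\epsilon\}$ has infinite measure. So there are $t>\xi$ and a subsequence along which
$$q_{W_n}(t)<\epsilon^2,\qquad|U_n(t)-b|<\epsilon .$$
Repeating the argument for this subsequence gives $s<-\xi$ and a further subsequence with the same properties relative to $a$.

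By Lemma 6(a), the part of $W_n$ to the left of $s$ can be completed to a profile in $\mathcal X(r_-,a)$ at cost at most $\omega_a(2\epsilon)$. The part to the right of $t$ can be completed to one in $\mathcal X(b,r_+)$ at cost at most $\omega_b(2\epsilon)$. Hence
$$L(W_n)\ge m(r_-,a)+L(W_n;[-\xi,\xi])+m(b,r_+)-\omega_a(2\epsilon)-\omega_b(2\epsilon).$$
Let $n\to\infty$, and then $\epsilon\to0$ and $\xi\to\infty$. Together with Lemma 6(b) and (c), this gives
$$M\ge m(r_-,a)+L(W)+m(b,r_+)\ge m(r_-,a)+m(a,b)+m(b,r_+)\ge M .$$
This proves (2) and $L(W)=m(a,b)$.

**Step 4: convergence at infinity.** Suppose that
$$\liminf_{x\to\infty}U(x)<\ell_0<\ell'<\limsup_{x\to\infty}U(x).$$
Choose $s$ with $U(s)\le\ell_0$, so large that $E=L(W;[s-1,\infty))$ satisfies $C_*\sqrt E<\ell'-\ell_0$. Then choose $t>s$ with $U(t)\le\ell_0$ and $\max_{[s,t]}U>\ell'$.

Lemma 9 gives a profile $\widetilde W$ with $L(\widetilde W)<m(a,b)$. Its average still has the accumulation points $a$ and $b$. This contradicts Lemma 6(b). The same argument applies at $-\infty$.

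Thus $W\in\mathcal X(a,b)$, and $W$ is an action minimizing front by Lemma 7(a).

Finally, (2) and Lemma 6(c) give $M\ge m(r_-,z)+m(z,r_+)$ for $z=a$ and for $z=b$. Under the last hypothesis of the theorem, this forces $a,b\in\{r_\pm\}$. Hence $a=r_-$ and $b=r_+$. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** (a) Condition (J) is necessary for any front, and (G) is necessary by Lemma 7(b).

Call a parabola $f\ge\Phi$ *exceptional* if it has at least three contact points. Choose three of them, and let $\Delta_f\subset\mathbb R^2$ be the open triangle whose vertices are the corresponding points $(r,r^2)$. This triangle is nondegenerate.

Let $f_1\ne f_2$ be exceptional. Write $f_1(r)-f_2(r)=\lambda(r,r^2)$ with a nonzero affine function $\lambda$. Then $\lambda\le0$ at the vertices of $\Delta_{f_1}$, and $\lambda\ge0$ at those of $\Delta_{f_2}$. So $\lambda<0$ on $\Delta_{f_1}$ and $\lambda>0$ on $\Delta_{f_2}$. The triangles are therefore pairwise disjoint, and there are at most countably many exceptional parabolas.

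Let $\Sigma$ consist of $0$ and all $\sigma$ with $\sigma^2=f''$ for an exceptional $f$. For $\sigma\notin\Sigma$, conditions (J) and (G) imply $Z=\{r_-,r_+\}$, and Theorem 1 applies.

(b) If $Z$ is disconnected, Theorem 1 gives an action minimizing front. The converse is Lemma 7(b).

(c) The function $g(r)=\sigma^2r^2/2-\Phi(r)$ is superlinear. The displayed inequality says that $g$ is not convex. Parabolas $f\ge\Phi$ with $f''=\sigma^2$ correspond to affine minorants of $g$, with the same contact sets.

If $g$ is convex, all these contact sets are connected. Otherwise choose $c$ where the convex envelope satisfies $g^{**}(c)<g(c)$. Let $\lambda$ be a supporting line of $g^{**}$ at $c$.

Suppose that $g>\lambda$ on $[c,\infty)$. By superlinearity, $\lambda(r)+\epsilon(r-c')$ is then a minorant of $g$ for some $c'<c$ and $\epsilon>0$. This contradicts $\lambda(c)=g^{**}(c)$. So $\lambda$ touches $g$ to the right of $c$, and likewise to the left, but not at $c$. ∎

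The next lemma records two standard comparison facts. We write $\vee$ and $\wedge$ for maximum and minimum.

**Lemma 10.** *(a) If $F$ is nondecreasing, then $e_{W_1\vee W_2}+e_{W_1\wedge W_2}\le e_{W_1}+e_{W_2}$ pointwise.*

*(b) Let $F$ be strictly increasing on an interval $I$ that has an endpoint $z\in I$ with $F(z)=z$. A solution of (1) with values in $I$ that takes the value $z$ is constant.*

*Proof.* (a) We have $e_W=\frac12A(W^2)-\widehat\Phi(AW)$, where $\widehat\Phi(u)=u^2/2-\Psi(u)$ is convex. The terms $A(W^2)$ have the same sum on both sides. The numbers $A(W_1\wedge W_2)$ and $A(W_1\vee W_2)$ enclose $AW_1$ and $AW_2$ and have the same sum. Convexity gives the claim.

(b) If $W(x)=z$, then (1) forces $F(U)=z$, and hence $U=z$, on the window at $x$. So $W=z$ on $[x-1,x+1]$. Now iterate. ∎

**Proof of Theorem 3.** (a) Suppose first that $F(I)\subset I$. Redefine $F$ outside $I$ by its values at the endpoints, and redefine $\Psi$ accordingly. Then $\Psi'(u)=u-F(u)$ is positive to the right of $I$ and negative to the left. So (G) holds and $Z=\{r_\pm\}$. Theorem 1 gives a front, and it takes values in $I$ by (1).

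In the second case, $\Psi>0$ at the endpoints of $I$. Extend $\Psi|_I$ to a $C^1$ function that is positive outside $I$. The step profile from $r_-$ to $r_+$ has action $E_0$, so $M\le E_0$. By (3), the front from Theorem 1 has $AW\in I$.

In both cases the front solves the original equation.

(b) Suppose $\Psi>0$ on $(r_-,r_+)$. The first construction in (a), with $I=[r_-,r_+]$, gives a minimizer $W$ with values in $I$, for a nondecreasing $F$. By Lemma 10(a), the maximum of two minimizers is a minimizer.

Finite maxima of the translates $W(\cdot-h)$, with rational $h\ge0$, increase to $\overline W(x)=\sup_{y\le x}W(y)$. This profile is nondecreasing and lies in $\mathcal X(r_-,r_+)$. By Fatou's lemma it is a minimizer, hence a front.

Conversely, consider a front with $U$ nondecreasing, with no sign assumed for $\Psi$. Put $P=F(U)$, which is continuous and nondecreasing. Then $U=A^2P=\Lambda*P$, where $\Lambda(x)=(1-|x|)_+$. With $\kappa(h)=\frac12(1-h)_+^2$, this reads
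$$(U-P)(x)=\int_{y>x}\kappa(y-x)\,dP(y)-\int_{y<x}\kappa(x-y)\,dP(y). \tag{7}$$
Since $\Psi'(U)=U-P$, we have $\Psi(U(x))=\int_{-\infty}^x(U-P)\,dU$. Write $dU=d(U-P)+dP$ and insert (7) in the $dP$ integral. The pairs of points to the left of $x$ cancel, and we obtain
$$\Psi(U(x))=\tfrac12(U-P)(x)^2+\iint_{y<x<y'}\kappa(y'-y)\,dP(y)\,dP(y').$$

Given $u\in(r_-,r_+)$, let $x$ be the last point with $U(x)=u$. Then $dP$ gives positive mass to every interval $(x,x+\epsilon)$. If it also gives positive mass to $(x-1,x)$, the double integral is positive. If it does not, then $(U-P)(x)>0$ by (7). In both cases $\Psi(u)>0$. ∎

## 6. Proof of Theorem 4

Let $\psi$ be a positive multiple of $(u^2-1)^2(u-z)^2/(1+u^2)^2$, so small that $|\psi''|\le1$.

### 6.1 The case $|z|<1$

Take $\Psi=\psi/2$, so that $F$ is strictly increasing. Suppose that $W$ is an action minimizing front from $-1$ to $1$. Lemmas 10(a) and 6(c) give
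$$L(W\wedge z)+L(W\vee z)\le m(-1,1)\le m(-1,z)+m(z,1).$$
So $W\vee z$ minimizes in $\mathcal X(z,1)$, and hence solves (1). It equals $z$ near $-\infty$, which contradicts Lemma 10(b).

### 6.2 The case $1<|z|<6$

By symmetry we may assume $1<z<6$. We place a high barrier in $(-1,1)$ and show that it forces a minimizer to overshoot $z$. Write $N(W)=\frac12\int q_W$.

**Step 1: an auxiliary function.** The operator $A$ has the Fourier symbol $\rho(k)=\sin(k/2)/(k/2)$. Put
$$\gamma(k)=\frac{k^2\rho^4}{1-\rho^2},\qquad S(x)=\frac1{2\pi}\int_{\mathbb R}\frac{\sin kx}{k}\,\gamma(k)\,dk,$$
$$H=-\Lambda'=\chi_{(0,1)}-\chi_{(-1,0)},\qquad Y=H+S .$$
The function $\gamma$ is smooth, nonnegative and integrable, with $\gamma(0)=12$. So $S$ is odd and $C^1$, with $S'(0)>0$ and $S(\pm\infty)=\pm6$.

The odd functions $S-A^2S$ and $A^2H$ have derivatives with the same Fourier transform $k^2\rho^4$. They are therefore equal, which means $S=A^2Y$. For $x>0$ this reads
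$$S(x)=\int_0^\infty\big[\Lambda(x-y)-\Lambda(x+y)\big]Y(y)\,dy. \tag{8}$$
The kernel is nonnegative, and positive for $y$ near $x$. Its mass is at most $1$, and equals $1$ if $x\ge1$.

We claim that $S>0$ on $(0,\infty)$. Otherwise the last minimum point $x_0$ of $S$ on $[0,\infty)$ is positive, and $S(x_0)\le0$. On $(0,\infty)$ we have $Y\ge S(x_0)$, strictly beyond $x_0$. Then (8) gives $S(x_0)>S(x_0)$, a contradiction. In particular, $Y>1$ on $(0,1)$.

Next, $S>1$ on $[1,\infty)$. Otherwise the last minimum point $x_0$ of $S$ on $[1,\infty)$ has $S(x_0)\le1$. Again $Y\ge S(x_0)$ on $(0,\infty)$, strictly beyond $x_0$, contradicting (8).

Thus $Y(0+)=1$, $Y$ increases just to the right of $0$, and $\inf_{[\epsilon,\infty)}Y>1$ for every $\epsilon>0$. Consequently there is $\tau_0>0$ with
$$\sup_{(0,\tau]}Y\le\inf_{[\tau,\infty)}Y\qquad\text{for }0<\tau\le\tau_0. \tag{9}$$

**Step 2: optimal crossings in a given time.** For $\tau>0$ define
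$$U_\tau(x)=\frac1\tau\int_{x-\tau/2}^{x+\tau/2}Y,\qquad g_\tau=\frac1\tau\Big(\chi_{\{|x-\frac12|<\frac\tau2\}}-\chi_{\{|x+\frac12|<\frac\tau2\}}\Big),\qquad W_\tau=g_\tau+AU_\tau .$$
The function $Ag_\tau$ is the moving average of $H$ over length $\tau$. So $Y=H+A^2Y$ gives
$$AW_\tau=U_\tau,\qquad W_\tau-A^2W_\tau=g_\tau .$$
The profile $W_\tau$ is odd and bounded, with limits $\pm6$.

Put $p(\tau)=U_\tau(\tau/2)=\frac1\tau\int_0^\tau Y$. Then $p\ge1$ and $p(0+)=1$. By (9),
$$|U_\tau(x)|\ge p(\tau)\qquad\text{for }|x|\ge\tau/2,\ \ \tau\le\tau_0. \tag{10}$$

For any bounded profile $W$, Fubini's theorem gives
$$\int_{-\xi}^\xi\big(A(W_\tau W)-U_\tau U\big)=\int_{\mathbb R} W(y)\int_{\{|x|<\xi,\ |x-y|<\frac12\}}\big(W_\tau(y)-U_\tau(x)\big)\,dx\,dy .$$
The inner integral equals $g_\tau(y)$ for $|y|<\xi-\frac12$ and vanishes for $|y|>\xi+\frac12$. In between, it tends to zero uniformly as $\xi\to\infty$. So the expression converges to
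$$\int g_\tau W=\frac{U(\tau/2)-U(-\tau/2)}{\tau}.$$
In particular, $N(W_\tau)=p(\tau)/\tau$. If $W$ is bounded, $N(W)<\infty$ and $U(\pm\tau/2)=\pm\theta$, expanding the quadratic form gives
$$N(W)=\frac{\theta^2}{\tau p(\tau)}+N\Big(W-\frac\theta{p(\tau)}W_\tau\Big). \tag{11}$$

**Step 3: the potentials.** For $K>0$ let
$$\mathcal J(\tau)=K\tau+\frac1{\tau p(\tau)} .$$
This continuous function tends to infinity at $0$ and at $\infty$. Its minimum is at most $2\sqrt K$, so its minimum points satisfy $\tau\le2/\sqrt K$. Fix $K$ so large that every minimum point satisfies $\tau\le\tau_0$ and $6/p(\tau)>z$.

For $n\ge2$ put $\theta_n=1-1/n$. Choose $B_n\in C_c^\infty(-1,1)$ with $0\le B_n\le K$ and $B_n=K$ on $[-\theta_n,\theta_n]$. Define
$$\Psi_n=\psi/n+B_n .$$
Each $\Psi_n$ satisfies (M) and has exactly the nondegenerate zeros $-1,1,z$. The corresponding $F_n$ is strictly increasing on $[1,\infty)$. Let $m_n$ denote the infimum $m(-1,1)$ for $\Psi_n$. We claim that
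$$\limsup_n m_n\le\min\mathcal J. \tag{12}$$

Let $\tau$ be a minimum point of $\mathcal J$. Let $W^\xi$ be the odd profile that equals $W_\tau/p(\tau)$ on $[0,\xi)$, decreases linearly from $6/p(\tau)$ to $1$ on $[\xi,2\xi]$, and equals $1$ afterwards. Then $N(W^\xi)\to1/(\tau p(\tau))$ as $\xi\to\infty$.

For large $\xi$ we have $W^\xi\ge1$ on $[\xi-1,\infty)$. With (10), this gives $|AW^\xi|\ge1$ outside $(-\tau/2,\tau/2)$. Hence
$$m_n\le N(W^\xi)+K\tau+\frac1n\int\psi(AW^\xi).$$
The last integral is finite. Letting $n\to\infty$ and then $\xi\to\infty$ proves (12).

**Step 4: a minimizer must overshoot $z$.** Suppose that, for infinitely many $n$, the potential $\Psi_n$ has an action minimizing front $W^{(n)}$ from $-1$ to $1$. Write $U^{(n)}=AW^{(n)}$.

After a translation, there is $\tau_n>0$ such that $U^{(n)}(\pm\tau_n/2)=\pm\theta_n$ and $|U^{(n)}|\le\theta_n$ in between. By (11),
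$$m_n\ge N(W^{(n)})+K\tau_n\ge\theta_n^2\,\mathcal J(\tau_n)+N\Big(W^{(n)}-\frac{\theta_n}{p(\tau_n)}W_{\tau_n}\Big).$$
By (12), the last term tends to zero, and a subsequence of $\tau_n$ converges to a minimum point $\tau$ of $\mathcal J$.

The difference $U^{(n)}-\theta_nU_{\tau_n}/p(\tau_n)$ vanishes at $\tau_n/2$. By Lemma 5, its derivative tends to zero in $L^2$. So $U^{(n)}\to U_\tau/p(\tau)$ locally uniformly.

Since $6/p(\tau)>z$, we can fix $x_0$ and $n$ with $U^{(n)}>z$ on $[x_0-2,x_0+2]$. By (1), the front $W=W^{(n)}$ satisfies $W>z$ on $[x_0-1,x_0+1]$.

**Step 5: the contradiction.** Define
$$W_{\rm I}=\begin{cases}W,&x\le x_0,\\ W\vee z,&x>x_0,\end{cases}\qquad\qquad W_{\rm II}=\begin{cases}z,&x\le x_0,\\ (W\wedge z)\vee1,&x>x_0.\end{cases}$$
Then $W_{\rm I}\in\mathcal X(-1,z)$ and $W_{\rm II}\in\mathcal X(z,1)$. We claim that $e_{W_{\rm I}}+e_{W_{\rm II}}\le e_W$ everywhere.

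If $x\le x_0+\frac12$, then $W_{\rm I}=W$ and $W_{\rm II}=z$ on the window at $x$, so equality holds.

If $x>x_0+\frac12$, both new profiles are at least $1$ on the window, so $B_n$ does not contribute to their densities. Apply Lemma 10(a) for the potential $\psi/n$, first to the pair $W,z$ and then to the pair $W\wedge z,1$. Since $B_n\ge0$, the claim follows.

Therefore, for the potential $\Psi_n$,
$$L(W_{\rm I})+L(W_{\rm II})\le m(-1,1)\le m(-1,z)+m(z,1).$$
So $W_{\rm II}$ minimizes in $\mathcal X(z,1)$, and hence solves (1). It takes values in $[1,z]$ and equals $z$ near $-\infty$. This contradicts Lemma 10(b).

Thus, for all large $n$, no action minimizing front for $\Psi_n$ connects $-1$ to $1$. Theorem 1 with $r_\pm=\pm1$ and $c=0$ nevertheless gives an action minimizing front from $-1$ to some $b\in\{1,z\}$. Hence $b=z$. ∎
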